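\documentclass[a4paper,11pt]{article}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\arabic*)}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{assumption}[proposition]{Assumption}

\newcommand{\Chi}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\spt}{spt}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the continuity and jump theorems for a non-local free boundary problem modeling cell polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a mass conserving parabolic obstacle problem whose Lagrange multiplier is the mean of a given function over the positivity set of the solution. Logioti, Niethammer, R\"oger and Vel\'azquez determined the behavior of the multiplier and of this set as $t\searrow0$ by two successive approximations of the problem. We give a direct proof, based on one cut-off function and Fatou's lemma, which needs only continuous data. We also show that one clause of their jump theorem, the convergence in Hausdorff distance, is false as stated, and we prove it under a corrected hypothesis.

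\medskip
{\bf Keywords.} obstacle problem, mass constraint, positivity set, initial jump
\end{abstract}

\tableofcontents

\section{Introduction}

In the classical parabolic obstacle problem a nonnegative function $u$ satisfies $\partial_tu-\Delta u\geq f$, with equality where $u>0$. The short time behavior of the positivity set is governed by the sign of $f$. In particular, the set cannot jump into a region where $f$ is strictly negative, as shown by Brezis and Friedman \cite{BF76} and by Evans and Knerr \cite{EK79}.

\medskip
In a model for cell polarization derived in \cite{NRV20,LNRV21}, the source depends on the positivity set itself. Given a closed surface $\Gamma\subset\R^3$, a signal $g:\Gamma\to(0,1)$ and initial data $u_0\geq0$, one looks for $u\geq 0$ such that
\begin{align}
 \partial_tu-\Delta u&\geq \frac{g}{\lambda(t)}-1 &&\text{in }\Gamma\times(0,T), \label{eq:ineq}\\
 \partial_tu-\Delta u&= \frac{g}{\lambda(t)}-1 &&\text{in }\{u>0\}, \label{eq:eq}\\
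 \lambda(t)&=\fint_{S_t}g\,dS, &&\text{where } S_t:=\{u(\cdot,t)>0\}. \label{eq:lambda}
\end{align}
The multiplier $\lambda$ keeps the mass of $u$ constant. We refer to \cite{LNRV21} for well-posedness and to \cite{FNV26,NRV26} for recent work on small masses.

\medskip
Logioti, Niethammer, R\"oger and Vel\'azquez \cite{LNRV23} described $\lambda(t)$ and $S_t$ as $t\searrow0$ for initial data whose positivity set $S_0$ satisfies
\begin{equation}\label{eq:regular}
 |\partial S_0|=0,
\end{equation}
where $|\cdot|$ denotes area. Set $\lambda_0:=\fint_{S_0}g\,dS$. Their first main result is the following.

\begin{theorem}\label{thm:cont}
Let \eqref{eq:regular} hold and let $g<\lambda_0$ on $\{u_0=0\}$. Then, as $t\searrow0$, we have $\lambda(t)\to\lambda_0$, and $S_t\to S_0$ both in $L^1$ and in the Hausdorff distance.
\end{theorem}

Their second result identifies an initial jump in terms of
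\begin{equation}\label{eq:Lambda}
 \Lambda:=\sup\Big\{\fint_Ag\,dS\,:\,S_0\subset A\subset\Gamma,\ A\text{ measurable}\Big\},
 \qquad A_*:=S_0\cup\{g\geq\Lambda\}.
\end{equation}

\begin{theorem}\label{thm:jump}
Let \eqref{eq:regular} hold and let
\begin{equation}\label{eq:violation}
 |\{u_0=0\}\cap\{g>\lambda_0\}|>0 .
\end{equation}
Then $\lim_{t\searrow0}\lambda(t)=\Lambda>\lambda_0$. The set $A_*$ is a maximizer in \eqref{eq:Lambda}, and $|A_*\setminus S_0|>0$. Moreover:
\begin{enumerate}
 \item If $|\{g=\Lambda\}|=0$, then $S_t\to A_*$ in $L^1$.
 \item If $g$ has no local maximum with value $\Lambda$ outside $\overline{S_0}$, then $S_t\to A_*$ in the Hausdorff distance.
\end{enumerate}
\end{theorem}

We deduce both results from Theorem \ref{thm:main} below, which contains the most general statement of that paper, \cite[Theorem 4.3]{LNRV23}, in full. Item (2) is the only place where our statements depart from theirs. In \cite[Theorem 1.2]{LNRV23} Hausdorff convergence is asserted under the hypothesis of item (1). Proposition \ref{prop:example} shows that under this hypothesis a Hausdorff limit need not exist. The hypotheses of both items hold if $g\in C^1(\Gamma)$ and $\Lambda$ is a regular value of $g$.

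\medskip
The difficulty of the problem is a circularity. Barriers for $u$ require bounds on $\lambda$, and bounds on $\lambda$ require control of $S_t$. In \cite{LNRV23} this is overcome by a Michaelis--Menten regularization with specially prepared data, estimates uniform in the regularization parameter, and a continuation argument. The jump is then treated by a second approximation, which rests on an $L^1$-contraction property.

We use neither approximation. The numbers $m=\liminf_{t\searrow0}\lambda(t)$ and $M=\limsup_{t\searrow0}\lambda(t)$ always exist, and they are all that a barrier needs. Outside $\overline{S_0}$ the barriers decide which points belong to $S_t$, except where $m\leq g\leq M$. The undecided points can neither push an average above $M$ nor pull it below $m$. This gives
\[
 M\leq\fint_{S_0\cup\{g>M\}}g\,dS\leq m .
\]
Hence $\lambda(t)$ converges, and the variational principle can be read off from the same line.

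\medskip
Let us indicate what is taken from earlier work. The statements, including formula \eqref{eq:Lambda}, are due to \cite{LNRV23}. Our barrier lemma is a soft form of the classical support estimates \cite{BF76,EK79}, and related barriers occur in Lemma 3.3 and in the proof of Theorem 4.3 of \cite{LNRV23}. The closest argument we know is in \cite[Section 2]{LNRV24}. There, for axisymmetric monotone data on the sphere, the same authors work without regularization and combine a barrier with the infimum, over a time interval, of the position where $g=\lambda(t)$. They close the argument with a uniform gap between $g$ and $\lambda$ on $\{u=0\}$, which comes from monotonicity and is not available here. Proving convergence by reversing the inequality between a lower and an upper limit is familiar from the method of Barles and Perthame \cite{BP87}.

\medskip
The paper is organized as follows. Section \ref{sec:prelim} fixes the setting. The general theorem is proved in Section \ref{sec:main}, and Theorems \ref{thm:cont} and \ref{thm:jump} are derived in Section \ref{sec:consequences}. The counterexample occupies Appendix \ref{sec:example}, on which none of these proofs depends.

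\section{Preliminaries}\label{sec:prelim}

\subsection{Assumptions and notations}

We write $L:=\partial_t-\Delta$, where $\Delta$ is the Laplace--Beltrami operator, and $\Chi_A$ for the characteristic function of $A$. Convergence of sets in $L^1$ refers to their characteristic functions. With $d$ the Euclidean distance, we put
\[
 A_{+\eta}:=\{x\in\Gamma: d(x,A)\leq\eta\},\qquad
 A_{-\eta}:=\{x\in\Gamma: d(x,\Gamma\setminus A)\geq\eta\}.
\]

\begin{assumption}\label{ass:main}
The surface $\Gamma\subset\R^3$ is smooth, compact and has no boundary. The functions $g:\Gamma\to(0,1)$ and $u_0:\Gamma\to[0,\infty)$ are continuous, and $u_0\not\equiv0$. The function $u\geq0$ is continuous on $\Gamma\times[0,T]$, belongs to $W^{2,1}_2(\Gamma\times(\delta,T))$ for all $\delta>0$, and satisfies $u(\cdot,0)=u_0$. It satisfies \eqref{eq:ineq}, \eqref{eq:eq} almost everywhere, with $\lambda(t)$ defined for every $t$ by \eqref{eq:lambda}.
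\end{assumption}

Note that $S_t$ is open, that it is nonempty for small $t$, and that $0<\min g\leq\lambda\leq\max g$.

The setting of \cite{LNRV23} is the special case $u_0,g\in C^2(\Gamma)$. There the solution, constructed in \cite{LNRV21}, lies in $C^0([0,T];L^2(\Gamma))$ and in $W^{2,1}_p(\Gamma\times(\delta,T))$ for all $\delta>0$ and $p<\infty$, and $Lu$ is bounded. By Duhamel's formula $|u(\cdot,t)-e^{t\Delta}u_0|\leq Ct$, so $u$ is continuous up to $t=0$ and Assumption \ref{ass:main} holds.

\subsection{The weak maximum principle}

We recall the standard form needed below.

\begin{lemma}\label{lem:max}
Let $B\subset\Gamma$ be open, and let $w\in C^0(\overline B\times[0,\tau])$ belong to $W^{2,1}_2(B\times(\delta,\tau))$ for all $\delta>0$. If $w\leq0$ on $(\overline B\times\{0\})\cup(\partial B\times[0,\tau])$ and $Lw\leq0$ almost everywhere in $\{w>0\}$, then $w\leq0$.
\end{lemma}

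\begin{proof}
For $\eps>0$ the function $w_\eps:=(w-\eps)_+$ vanishes near the parabolic boundary. Testing with it gives $\frac12\frac{d}{dt}\int_Bw_\eps^2\,dS\leq-\int_B|\nabla w_\eps|^2\,dS\leq 0$, so $w_\eps=0$.
\end{proof}

\section{The multiplier and the positivity set for small times}\label{sec:main}

Besides $A_*$ we use the open set $A_\circ:=S_0\cup\{g>\Lambda\}$.

\begin{theorem}\label{thm:main}
Let \eqref{eq:regular} hold. Then $\lambda(t)\to\Lambda$ as $t\searrow0$, and for every $\eta>0$ there is $\bar t>0$ such that
\begin{equation}\label{eq:inclusions}
 (A_\circ)_{-\eta}\subset S_t\subset(A_*)_{+\eta}\qquad\text{for all }0<t\leq\bar t .
\end{equation}
A measurable set $A\supset S_0$ is a maximizer in \eqref{eq:Lambda} if and only if $A_\circ\subset A\subset A_*$ up to null sets.
\end{theorem}

Throughout this section
\[
 m:=\liminf_{t\searrow0}\lambda(t),\qquad M:=\limsup_{t\searrow0}\lambda(t).
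\]

\subsection{Two barriers}

\begin{lemma}\label{lem:barrier}
Let $x\in\Gamma$.
\begin{enumerate}
 \item If $x\in S_0$ or $g(x)>M$, then $u>0$ in $U\times(0,\tau]$ for some neighborhood $U$ of $x$ and some $\tau>0$.
 \item If $x\notin\overline{S_0}$ and $g(x)<m$, then $u=0$ in $U\times[0,\tau]$ for some neighborhood $U$ of $x$ and some $\tau>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in S_0$ the claim follows from the continuity of $u$. In the other cases we can choose an open ball $B\subset\Gamma$ around $x$ and $\theta,\tau\in(0,1)$ such that on $B\times(0,\tau]$
\[
 \frac g\lambda-1\geq\theta\ \text{ in case (1)},\qquad
 \frac g\lambda-1\leq-\theta\ \text{ in case (2)}.
\]
Take $\varphi\in C_c^\infty(B)$ with $0\leq\varphi\leq1$ and $\varphi=1$ in a neighborhood $U$ of $x$, and set $\eps:=\theta/(1+\|\Delta\varphi\|_\infty)$.

(1) By \eqref{eq:ineq} we have $L(\eps t\varphi)=\eps(\varphi-t\Delta\varphi)\leq\theta\leq Lu$. Since $\eps t\varphi$ vanishes on the parabolic boundary, Lemma \ref{lem:max} gives $u\geq\eps t\varphi$.

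(2) We may take $\overline B$ disjoint from $S_0$, and then decrease $\tau$ so that $u\leq\eps$ on $\overline B\times[0,\tau]$. The function $w:=u-\eps(1-\varphi)$ is then nonpositive on the parabolic boundary. Where $w>0$ we have $u>0$, so \eqref{eq:eq} gives $Lw\leq-\theta-\eps\Delta\varphi\leq0$. Lemma \ref{lem:max} yields $u\leq\eps(1-\varphi)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
{\bf Step 1:} We show that $m=M$. Let $P:=S_0\cup\{g>M\}$. For each $x\notin\partial S_0$ and all sufficiently small $t>0$, depending on $x$, we claim that
\begin{equation}\label{eq:pointwise}
 \Chi_{S_t}(g-M)\leq\Chi_P(g-M)
 \quad\text{and}\quad
 \Chi_{S_t}(g-m)\geq\Chi_P(g-m)\qquad\text{at }x.
\end{equation}
If $x\in P$, both are equalities by Lemma \ref{lem:barrier}(1). If $x\notin P$, the right-hand sides vanish. The first inequality then holds because $g(x)\leq M$. The second is clear if $g(x)\geq m$, and follows from Lemma \ref{lem:barrier}(2) if $g(x)<m$.

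By \eqref{eq:lambda}, for every constant $c$,
\[
 \int_\Gamma\Chi_{S_t}(g-c)\,dS=|S_t|\,(\lambda(t)-c).
\]
For $c=M$, and also for $c=m$, this tends to zero along some sequence $t_j\searrow0$. The integrands are uniformly bounded, and by \eqref{eq:regular} the inequalities \eqref{eq:pointwise} apply to almost every $x$. Fatou's lemma along the two sequences therefore gives
\[
 0\leq\int_P(g-M)\,dS\qquad\text{and}\qquad 0\geq\int_P(g-m)\,dS .
\]
Since $|P|>0$, we obtain $M\leq\fint_Pg\,dS\leq m$, and so these three numbers coincide.

\medskip
{\bf Step 2:} We identify the limit. Let $A\supset S_0$ be measurable. Then $g>M$ on $P\setminus A$ and $g\leq M$ on $A\setminus P$, hence
\[
 \int_A(g-M)\,dS\leq\int_P(g-M)\,dS=0 .
\]
Equality holds if and only if $|P\setminus A|=0$ and $g=M$ almost everywhere on $A\setminus P$. Thus $\Lambda=M$ and $P=A_\circ$, and the maximizers are as stated.

\medskip
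{\bf Step 3:} The set $(A_\circ)_{-\eta}$ is compact and contained in $S_0\cup\{g>M\}$. The set $\{d(\cdot,A_*)\geq\eta\}$ is compact and contained in $\{g<m\}\setminus\overline{S_0}$. Covering both by finitely many of the neighborhoods from Lemma \ref{lem:barrier} proves \eqref{eq:inclusions}.
\end{proof}

\begin{remark}
The proof does not use the dimension of $\Gamma$. It also applies with any initial time $t_0\in[0,T)$ such that $|\partial S_{t_0}|=0$.
\end{remark}

\section{Continuity and initial jump}\label{sec:consequences}

\begin{corollary}\label{cor:sets}
Let \eqref{eq:regular} hold and let $t\searrow0$.
\begin{enumerate}
 \item If $|A_*\setminus A_\circ|=0$, then $S_t\to A_*$ in $L^1$.
 \item If $A_*\subset\overline{A_\circ}$, then $S_t\to A_*$ in the Hausdorff distance.
\end{enumerate}
\end{corollary}

\begin{proof}
We use Lemma \ref{lem:barrier} with $m=M=\Lambda$. It shows that $\Chi_{S_t}\to\Chi_{A_*}$ pointwise outside $\partial S_0\cup(A_*\setminus A_\circ)$, which gives (1). For (2), cover $\overline{A_\circ}$ by finitely many open balls of radius $\eta$ with centers in $A_\circ$. For small $t$ all the centers lie in $S_t$, so $A_*\subset(S_t)_{+\eta}$. The inclusion $S_t\subset(A_*)_{+\eta}$ is part of \eqref{eq:inclusions}.
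\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cont}]
As $g<\lambda_0$ outside $S_0$, every measurable $A\supset S_0$ satisfies $\int_A(g-\lambda_0)\,dS\leq0$. Hence $\Lambda=\lambda_0$ and $A_\circ=A_*=S_0$. Now apply Theorem \ref{thm:main} and Corollary \ref{cor:sets}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jump}]
By \eqref{eq:violation} the mean of $g$ over $S_0\cup\{g>\lambda_0\}$ exceeds $\lambda_0$, so $\Lambda>\lambda_0$. By Theorem \ref{thm:main} we have $\lambda(t)\to\Lambda$, and $A_*$ is a maximizer. The means of $g$ over $A_*$ and $S_0$ differ, so $|A_*\setminus S_0|>0$. Finally, $A_*\setminus A_\circ\subset\{g=\Lambda\}$, and any point of $A_*\setminus\overline{A_\circ}$ is a local maximum point of $g$ with value $\Lambda$ outside $\overline{S_0}$. Thus Corollary \ref{cor:sets} gives (1) and (2).
\end{proof}

\appendix
\section{On the convergence in Hausdorff distance}\label{sec:example}

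We show that the hypothesis of Theorem \ref{thm:jump}(1) does not imply Hausdorff convergence, even for the data admitted in \cite{LNRV23}.

\begin{proposition}\label{prop:example}
On the unit sphere there are $g\in C^\infty$ with $0<g<1$ and $0\leq u_0\in C^2$ such that \eqref{eq:regular} and \eqref{eq:violation} hold and $|\{g=\Lambda\}|=0$, but $S_t$ has no limit in the Hausdorff distance as $t\searrow0$.
\end{proposition}

In the example, $S_0$ contains families of thin stripes that merge on separate time scales. This makes $\lambda-\Lambda$ change sign, so that a local maximum of $g$ at level $\Lambda$ is switched on and off. Oscillating supports were constructed in \cite{LNRV24} for related problems on the line, in connection with the failure of \eqref{eq:regular}.

We take $T=1$ and use two published results.
\begin{itemize}
 \item For the data below solutions exist, and for any two solutions the function $t\mapsto\int_\Gamma(u-\tilde u)_+\,dS$ is nonincreasing; see \cite{LNRV21}, in particular Theorem 3.1. Hence the evolution preserves order and does not increase $L^1$-distances.
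 \item The heat kernel of the unit sphere is at least $(4\pi t)^{-1}e^{-r^2/4t}$, where $r$ is the geodesic distance \cite{CY81}.
\end{itemize}

\begin{proof}
{\bf Step 1:} The data. Let $z$ be the height and $\vartheta$ the longitude, so that $dS=dz\,d\vartheta$, and let $x_0$ be the south pole. Set
\[
 f:=z(1+z)(1-z)^2,\qquad g:=\frac{1+f}2,\qquad
 F:=\int_\Gamma f_+\,dS,\qquad \mu(A):=\int_Af_-\,dS .
\]
Then $|f|<1$, the zeros of $f$ are the equator and the poles, and $\{f<0\}=\{-1<z<0\}$. Also $\mu(\Gamma)>F$, because $\int_\Gamma f\,dS<0$.

The bands $R_k:=\{-2\cdot4^{-k}<z<-4^{-k}\}$ satisfy $\mu_k:=\mu(R_k)\sim3\pi\cdot16^{-k}$. We can therefore fix a large $k_0$ and a band $R=\{a<z<b\}$ with $-1<a<b<-2\cdot4^{-k_0}$ such that
\[
 \mu(R)+\frac12\sum_{k\geq k_0}\mu_k=F,\qquad
 \sum_{j\geq k}\mu_j\leq\frac65\mu_k\quad\text{for }k\geq k_0 .
\]
Choose smooth functions $\psi,\psi_k$ of $z$, with values in $[0,1]$, whose positivity sets are $R$ and $R_k$. We require $\psi_k=1$ on a closed band $R_k'$ with $\mu(R_k')\geq\frac9{10}\mu_k$. Define
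\[
 u_0:=\psi+\sum_{k\geq k_0}v_k,\qquad
 v_k:=k^{-2}N_k^{-2}\,\psi_k(z)\,(\sin N_k\vartheta)_+^3 .
\]
The integers $N_k$ are chosen successively. Each is subject to finitely many lower bounds, imposed below, which depend only on $k$ and on the earlier $N_j$. The constants $c,C>0$ are independent of $k$ and of all $N_j$.

First we take $N_k$ so large that $\|v_k\|_{C^2}\leq Ck^{-2}$, which gives $u_0\in C^2$. Since $\mu(\{v_k>0\})=\frac12\mu_k$, we have $\mu(S_0)=F$. Hence $\max_{A\supset S_0}\int_Af\,dS=F-\mu(S_0)=0$, that is, $\Lambda=\frac12$. In particular $|\{g=\Lambda\}|=0$. The boundary of $S_0$ lies in countably many circles, so \eqref{eq:regular} holds. Since $S_0\subset\{f<0\}$, we have $\lambda_0<\frac12$, and \eqref{eq:violation} holds.

Let $u^k$ be the solution with data $u_0^k:=\psi+\sum_{k_0\leq j<k}v_j$, with multiplier $\lambda^k$ and positivity sets $S_t^k$. It depends only on the $N_j$ with $j<k$. We have $u^k\leq u$ and
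\begin{equation}\label{eq:deficit}
 0<F-\mu(S_0^k)\leq\tfrac35\mu_k .
\end{equation}

\medskip
{\bf Step 2:} Times at which $u$ vanishes near $x_0$. Put $\beta(s):=\int_0^s\big(\frac1{2\lambda(t)}-1\big)\,dt$, and define $\beta^k$ in the same way from $\lambda^k$. Fix $0\leq\varphi\in C_c^\infty(R)$ with $\varphi\not\equiv0$. By \eqref{eq:deficit} and Theorem \ref{thm:main}, $\lim_{t\searrow0}\lambda^k(t)>\frac12$. So there is $s_k\in(0,1/k)$ with $\beta^k(s_k)<0$ and $u^k>0$ on $\spt\varphi\times[0,s_k]$. On this set \eqref{eq:eq} gives $L(u-u^k)=2g\,(\beta-\beta^k)'$. Testing with $\varphi$ yields
\[
 |\beta(s_k)-\beta^k(s_k)|\leq C\sup_t\|(u-u^k)(\cdot,t)\|_{L^1}
 \leq C\|u_0-u_0^k\|_{L^1}\leq C\sup_{j\geq k}N_j^{-2}.
\]
We take all $N_j$ with $j\geq k$ so large that $\beta(s_k)<0$. Then $\beta$ attains its minimum over $[0,s_k]$ at some $\sigma_k>0$.

Let $B$ be an open spherical cap around $x_0$ with $\overline B\subset\{z<a\}$. By Lemma \ref{lem:barrier}(2) and compactness, $u=0$ on $\partial B\times[0,s_k]$ for large $k$. Since $g\leq\frac12$ in $B$, we have $Lu\leq\beta'$ there wherever $u>0$. Lemma \ref{lem:max}, applied to $u-(\beta-\beta(\sigma_k))$ on $B\times(0,\sigma_k)$, shows that
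\begin{equation}\label{eq:off}
 S_{\sigma_k}\cap B=\emptyset\qquad\text{for large }k.
\end{equation}

\medskip
{\bf Step 3:} Times at which $u$ does not vanish near $x_0$. Let $t_k:=N_k^{-2}$. We take $N_k$ so large that $t_k\leq4^{-k}$, that $R_k'$ has height at least $1/N_k$, and that
\[
 \mu(S_t^k\cap S_0^k)\geq\mu(S_0^k)-\tfrac1{10}\mu_k\qquad\text{for }t\leq2t_k .
\]
The last condition can be met because $u^k$ is continuous. From \eqref{eq:deficit} and $S_t\supset S_t^k$ we get
\begin{equation}\label{eq:kept}
 \mu(S_t\cap S_0^k)\geq F-\tfrac7{10}\mu_k\qquad\text{for }t\leq2t_k .
\end{equation}
For such $t$ and large $k$ it follows that $|S_t|\geq F/2$ and $\int_{S_t}f\,dS\leq F-\mu(S_t)\leq\mu_k$. Hence $\lambda(t)\leq\frac12+C16^{-k}$, and \eqref{eq:ineq} gives $Lu\geq f-C16^{-k}$.

Let $x\in R_k'$ and $t\in[t_k,2t_k]$. Within geodesic distance $10\sqrt{t_k}$ of $x$ there is a set of area at least $ct_k$ on which $v_k\geq\frac18k^{-2}t_k$. The heat kernel bound thus gives $e^{t\Delta}v_k(x)\geq ck^{-2}t_k$. Moreover $e^{s\Delta}f(x)\geq f(x)-Cs\geq-C4^{-k}$ for $s\leq2t_k$. By Duhamel's formula
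\[
 u(x,t)\geq(ck^{-2}-C4^{-k})\,t_k>0\qquad\text{for large }k .
\]
So $S_t$ contains $R_k'$, which is disjoint from $S_0^k$. Together with \eqref{eq:kept} this gives $\mu(S_t)\geq F+\frac15\mu_k$. Therefore $\int_{S_t}f\,dS<0$, that is, $\lambda(t)<\frac12=g(x_0)$ for all $t\in[t_k,2t_k]$.

Let $B'$ be the cap around $x_0$ with half the radius of $B$. If $u$ vanished on $B'\times[t_k,2t_k]$, then \eqref{eq:ineq} would give $g\leq\lambda(t)$ in $B'$ for almost all of these $t$, a contradiction. Hence $S_{\tau_k}$ meets $B'$ for some $\tau_k\in[t_k,2t_k]$. By \eqref{eq:off}, the Hausdorff distance between $S_{\sigma_k}$ and $S_{\tau_k}$ is at least $d(B',\Gamma\setminus B)>0$ for large $k$, although $\sigma_k,\tau_k\to0$.
\end{proof}

\end{document}
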